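# Quantum determinants, quasiminors and the twisted exterior algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

Gelfand and Retakh [GR] observed that the determinant of the standard quantum group $GL_n$ factors into commuting quasiminors. Krob and Leclerc [KL] gave a proof, and multiparameter versions appear in [JZ, JLZ]. Etingof and Retakh [ER] established the factorization for every quantum group $A_J$ obtained by an upper triangular twist $J$. Their argument, the only one we know in this generality, embeds $A_J$ into the tensor square of the twisted enveloping algebra. It then evaluates both sides there and reduces to the untwisted theorem.

The purpose of this note is to prove the Etingof–Retakh theorem directly. We need no embedding and no injectivity statement, and the untwisted theorem is obtained along the way rather than assumed.

The main observation is that an upper triangular twist changes the product of two quantum exterior monomials only by a scalar, provided the left one is a highest weight vector or the right one is a lowest weight vector. The factorization then comes from bracketing one triple product in two ways, and commutativity comes from one matrix entry of the $R$-matrix relation.

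The tools are not new. Determinants were defined through quantum exterior algebras by Manin [Ma]. Elimination with noncommuting coefficients was applied to such determinants by Pop [Po] and by Chervov and Falqui [CF, §4.3]; these are the closest precedents for Proposition 3.3. Twisting a module algebra is a standard construction [GZ]. Proposition 3.4 adapts the familiar $R$-matrix argument for highest weight matrix coefficients (see [Jo, Ch. 9]). Our contribution is to show that the identities these arguments need survive the twist.

## 1. Twists and quantum determinants

This section fixes notation and lists the standard facts we use; see [CP], [Ma] and [ER, §1]. We work over $K=\mathbb C[[h]]$ and put $q=e^h$. Tensor products are completed where necessary. A *unit* is an invertible element of $K$.

### 1.1. Quantum $gl_n$ and its exterior algebra

Let $U=U_h(gl_n)$, with the usual generators $E_i,F_i,H_j$. The $H_j$ are primitive, and
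$$\Delta(E_i)=E_i\otimes q^{H_i-H_{i+1}}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+q^{H_{i+1}-H_i}\otimes F_i .$$
Let $I_+$ be the closed ideal generated by the $E_i$ in the subalgebra generated by all $E_i,H_j$. Define $I_-$ in the same way using the $F_i$. The universal $R$-matrix satisfies
$$\mathcal R\in e^{h\sum_i H_i\otimes H_i}\,(1+I_+\otimes I_-).\tag{1.1}$$

Let $V$ be the vector representation, with basis $v_1,\dots,v_n$, where $H_iv_j=\delta_{ij}v_j$, $E_iv_{i+1}=v_i$ and $F_iv_i=v_{i+1}$. Let $\check R=\mathrm{flip}\circ\mathcal R$ on $V\otimes V$. The *quantum exterior algebra* $\Lambda=\bigoplus_k\Lambda^k$ is the quotient of the tensor algebra of $V$ by the ideal generated by the image of $\check R+q^{-1}$. Explicitly, its relations are
$$v_i\wedge v_i=0,\qquad v_j\wedge v_i=-q^{-1}v_i\wedge v_j\quad(i<j).$$
It is a $U$-module algebra, and the increasing monomials $v_S$, for $S\subset\{1,\dots,n\}$, form a $K$-basis of weight vectors.

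Comparing weights, we see that $E_iv_S=0$ unless $i+1\in S$ and $i\notin S$. In that case $E_iv_S$ is a multiple of the monomial with $i+1$ replaced by $i$. Likewise $F_i$ replaces $i$ by $i+1$. Hence:
$$
\begin{gathered}
I_+\ \text{kills}\ v_1\wedge\dots\wedge v_k,\qquad I_-\ \text{kills}\ v_{k+1}\wedge\dots\wedge v_n,\\
v_1\wedge\dots\wedge v_k\ \text{does not occur in any element of}\ I_-\Lambda^k .
\end{gathered}\tag{1.2}
$$

### 1.2. Upper triangular twists

A *twist* is an element $J\in U\otimes U$, congruent to $1$ modulo $h$, such that
$$(\varepsilon\otimes1)(J)=(1\otimes\varepsilon)(J)=1,\qquad(\Delta\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23}.\tag{1.3}$$
It is *upper triangular* if
$$J\in e^{h\sum_{i,j}s_{ij}H_i\otimes H_j}\,(1+I_+\otimes I_-)\quad\text{for some } s_{ij}\in K.\tag{1.4}$$

The coproduct $\Delta_J(u)=J^{-1}\Delta(u)J$ makes $U$ into a quasitriangular Hopf algebra $U_J$, with $R$-matrix $\mathcal R_J=J_{21}^{-1}\mathcal RJ$. Thus $c_{M,N}=\mathrm{flip}\circ\mathcal R_J$ is a braiding on $U_J$-modules. It is natural in $M$ and $N$. By the hexagon identities, $c_{V^{\otimes k},V^{\otimes l}}$ is a composite of copies of
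$$c:=c_{V,V}=J^{-1}\check RJ$$
acting in adjacent tensor factors.

### 1.3. The algebra $A_J$ and its determinant

Let $R_J$ be the action of $\mathcal R_J$ on $V\otimes V$. The *twisted quantum group* $A=A_J$ is the $h$-adically complete algebra generated by the entries of a matrix $T=(t_{ij})$ and of its inverse, subject to
$$R_J^{12}T^{13}T^{23}=T^{23}T^{13}R_J^{12}.\tag{1.5}$$
It is a Hopf algebra, and $\rho(v_j)=\sum_iv_i\otimes t_{ij}$ makes $V$ a right $A$-comodule. Relation (1.5) says exactly that $c$ is a comodule endomorphism of $V\otimes V$.

The algebra $A$ is a flat deformation of $\mathcal O(GL_n)$, and the *quantum determinant* $D\in A$ is the grouplike element congruent to $\det$ modulo $h$ [ER, §1.5]. These two properties determine $D$. Indeed, suppose that $D+h^mx$ is grouplike, with $m\ge1$ and $x\notin hA$. Then the reduction $\bar x$ satisfies $\Delta\bar x=\bar x\otimes\det+\det\otimes\bar x$. So $\bar x/\det$ is a nonzero regular homomorphism $GL_n\to(\mathbb C,+)$, and there is none.

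## 2. Quasiminors and the main theorem

### 2.1. Principal quasiminors

Let $T_k$ be the upper left $k\times k$ block of $T$. The *principal quasiminors* of $T$ are $d_1=t_{11}$ and
$$d_k=|T_k|_{kk}=t_{kk}-\sum_{i,j<k}t_{ki}\,(T_{k-1}^{-1})_{ij}\,t_{jk}\qquad(2\le k\le n).$$

The inverses in this formula do not exist in $A$ itself. We therefore fix an arbitrary homomorphism of $K$-algebras $A\to B$ under which $T_1,\dots,T_{n-1}$ become invertible, and we denote elements of $A$ and their images by the same letters. This assumes only that the $d_k$ are defined. For example, $B$ may be any localization of $A$ containing these inverses, or the algebra $U_J\otimes U_J$ in which the computations of [ER] take place.

Each $d_k$ is invertible in $B$, because $T_n=T$ is also invertible and
$$T_k=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}T_{k-1}&0\\0&d_k\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix}.$$

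### 2.2. Statement of the theorem

**Main Theorem** (Etingof–Retakh). *For every upper triangular twist $J$, the quasiminors $d_1,\dots,d_n$ commute pairwise, and*
$$D=d_{\sigma(1)}d_{\sigma(2)}\cdots d_{\sigma(n)}\qquad\text{for all }\sigma\in S_n .$$

This is the Main Theorem of [ER, §2.2]. Its case $J=1$ is contained in [KL, Theorem 3.1].

## 3. Proof of the main theorem

Define a new product on $\Lambda$ by
$$x*y=\wedge\big(J(x\otimes y)\big),$$
and write $\Lambda_J$ for $\Lambda$ with this product.

**Lemma 3.1.** *$\Lambda_J$ is a graded associative $U_J$-module algebra generated by $V$. The coaction on $V$ extends to a coaction $\rho:\Lambda_J\to\Lambda_J\otimes A$ which is an algebra homomorphism.*

*Proof.* The products $(x*y)*z$ and $x*(y*z)$ are obtained by applying the two sides of the second identity in (1.3) to $x\otimes y\otimes z$ and multiplying in $\Lambda$. So they agree. The first identity in (1.3) shows that $1$ remains the identity element. The equation $\Delta(u)J=J\Delta_J(u)$ shows that $*$ is $U_J$-linear.

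Let $Q$ be the quotient of the tensor algebra of $V$ by the ideal generated by the image of $c+q^{-1}$. Since $c$ is a comodule map, $Q$ is a comodule algebra. Since $J(c+q^{-1})=(\check R+q^{-1})J$, the identity of $V$ extends to an algebra homomorphism $Q\to\Lambda_J$. Modulo $h$ this is the identity map of the ordinary exterior algebra. In each degree the source is finitely generated and the target is free over $K$, so the map is an isomorphism by Nakayama's lemma. $\square$

For $0\le k\le n$ put
$$a_k=v_1*\dots*v_k,\qquad b_k=v_{k+1}*\dots*v_n,$$
with $a_0=b_n=1$.

**Lemma 3.2.** *The elements $a_k$ and $b_k$ are unit multiples of $v_1\wedge\dots\wedge v_k$ and $v_{k+1}\wedge\dots\wedge v_n$, respectively. Moreover,*
$$a_k*v_j=0\quad\text{if } j\le k,\qquad\qquad v_S*b_k=0\quad\text{if } S\not\subset\{1,\dots,k\}.\tag{3.1}$$

*Proof.* Let $x,y$ be monomials with $I_+x=0$ or $I_-y=0$. By (1.4), $J$ multiplies $x\otimes y$ by a unit, so $x*y$ is a unit multiple of $x\wedge y$. By (1.2), this applies whenever $x=v_1\wedge\dots\wedge v_k$ or $y=v_{k+1}\wedge\dots\wedge v_n$. The first assertion follows by adding one factor at a time, on the right for $a_k$ and on the left for $b_k$. The products in (3.1) are then multiples of wedge products with a repeated factor, so they vanish. $\square$

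Let $\varphi_k:\Lambda^k\to K$ be the linear form that equals $1$ on $a_k$ and vanishes on $v_S$ for $S\ne\{1,\dots,k\}$. Define the *principal quantum minors* by
$$D_k=(\varphi_k\otimes1)\,\rho(a_k)\in A .$$
Clearly $D_0=1$. Since $\rho(a_n)=a_n\otimes D_n$, the element $D_n$ is grouplike, and modulo $h$ it is the ordinary determinant. Thus $D_n=D$.

We shall prove the following two statements.

**Proposition 3.3.** *$D_k=D_{k-1}d_k$ in $B$, for $1\le k\le n$.*

**Proposition 3.4.** *$D_kD_l=D_lD_k$ for all $k,l$.*

They imply the Main Theorem. By the first, $D_k=d_1\cdots d_k$; in particular, every $D_k$ is invertible in $B$ and $D=d_1\cdots d_n$. By the second, the elements $d_k=D_{k-1}^{-1}D_k$ commute, so the order of the factors does not matter.

*Proof of Proposition 3.3.* We compute in the algebra $\Lambda_J\otimes B$. By (3.1), $x*b_k=\varphi_k(x)\,a_n$ for all $x\in\Lambda^k$. Therefore
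$$\rho(a_k)\,(b_k\otimes1)=a_n\otimes D_k\qquad(0\le k\le n).\tag{3.2}$$

We now clear the entries above the diagonal in the $k$-th column of $T$. For $j<k$ let $y_j=\sum_{i<k}(T_{k-1}^{-1})_{ji}\,t_{ik}$, and set
$$z=\rho(v_k)-\sum_{j<k}\rho(v_j)(1\otimes y_j)=\sum_i v_i\otimes\Big(t_{ik}-\sum_{j<k}t_{ij}y_j\Big).$$
The first expression for $z$, together with $a_{k-1}*v_j=0$ for $j<k$, gives
$$\rho(a_{k-1})\,z=\rho(a_k).$$
In the second expression, the coefficient of $v_i$ is $0$ for $i<k$ and is $d_k$ for $i=k$. Since $v_i*b_k=0$ for $i>k$, we get
$$z\,(b_k\otimes1)=b_{k-1}\otimes d_k .$$
By (3.2), the two bracketings of $\rho(a_{k-1})\,z\,(b_k\otimes1)$ are thus $a_n\otimes D_k$ and $a_n\otimes D_{k-1}d_k$. As $a_n$ is a basis of $\Lambda^n$, the proposition follows. $\square$

*Proof of Proposition 3.4.* Let $C:\Lambda^k\otimes\Lambda^l\to\Lambda^l\otimes\Lambda^k$ be the braiding. By Lemma 3.1, the $*$-multiplication $V^{\otimes m}\to\Lambda^m$ is a surjection of $U_J$-modules and of $A$-comodules. By naturality, $C$ is induced by $c_{V^{\otimes k},V^{\otimes l}}$, which is a composite of copies of the comodule map $c$. Hence $C$ is a comodule map, and in particular
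$$\rho\big(C(a_k\otimes a_l)\big)=(C\otimes1)\,\rho(a_k\otimes a_l).\tag{3.3}$$

By (1.2), both $I_+\otimes I_-$ and $I_-\otimes I_+$ annihilate the weight vector $a_k\otimes a_l$ and the weight covector $\varphi_k\otimes\varphi_l$. By (1.1) and (1.4), this vector and this covector are eigenvectors of $J$, $\mathcal R$ and $J_{21}$, and hence of $\mathcal R_J$. The two eigenvalues of $\mathcal R_J$ coincide, because the covector takes the value $1$ on the vector. Their common value $\lambda$ is a unit, because $\mathcal R_J$ is invertible. Thus
$$C(a_k\otimes a_l)=\lambda\,a_l\otimes a_k,\qquad(\varphi_l\otimes\varphi_k)\circ C=\lambda\,\varphi_k\otimes\varphi_l .$$
Applying $\varphi_l\otimes\varphi_k\otimes1$ to (3.3) gives $\lambda D_lD_k=\lambda D_kD_l$. $\square$

## 4. An example

Arguments for ordinary and multiparameter quantum matrices can use the fact that every product of generators with a repeated factor vanishes. This fails after twisting.

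Take $n=3$ and a twist from the construction of Hodges [Ho], as presented in [ER, §4], with $\Gamma_1=\{2\}$ and $\Gamma_2=\{1\}$. On $V\otimes V$ it acts as a diagonal operator times $1+(q-q^{-1})E_1\otimes F_2$. Hence $v_2*v_2$ is a unit multiple of $(q-q^{-1})\,v_1\wedge v_3$, which is not zero. Nevertheless,
$$v_1*v_2*v_2=0=v_2*v_2*v_3 ,$$
as (3.1) predicts. This is why the proof of Proposition 3.3 keeps an initial segment $a_{k-1}$ on the left of the column being reduced and a final segment $b_k$ on its right.
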